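\documentclass[preprint,aps,amsmath,amssymb]{revtex4-2}

\begin{document}

\title{Does quantum chaos thermalize observables that are not simple?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Classical ergodicity is known to make almost all energy eigenstates look thermal to simple observables, meaning smooth, $\hbar$-independent functions on phase space. We prove that as $\hbar\to0$ it does the same, with a uniform bound, for every bounded operator that commutes with a given function of the coordinates, provided that the Poisson brackets of this function with the hamiltonian resolve phase space. On a negatively curved manifold one generic function suffices, and the variance is $O(1/|\log\hbar|)$. For an ergodic gas with a suitable analytic pair potential, it is enough that the observable leave out one particle.
\end{abstract}

\maketitle

It is widely believed that a chaotic quantum system comes to look thermal to any measurement made on a part of it. What has been derived from chaos is much less. Srednicki \cite{sred} argued that classical chaos leads to eigenstate thermalization \cite{eth} for ``simple'' observables: smooth functions of the coordinates and momenta with no explicit dependence on $\hbar$. The rigorous counterpart is the quantum ergodicity theorem \cite{qe,offdiag,review}, which gives this conclusion in mean square over the eigenstates. But a simple observable cannot tell neighboring quantum levels of a subsystem apart, and cannot detect interference between macroscopically different states. In this Letter I show that simplicity is not needed. A simple observable commutes, up to $O(\hbar)$, with {\em every\/} other simple observable, and it turns out that commuting with {\em one\/} is generically enough.

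Quantum ergodicity has been extended before, to functions that vary on logarithmically small scales \cite{small}, to restrictions to hypersurfaces \cite{qer}, and to Fourier integral operators \cite{fio}. In each case the operator has a prescribed semiclassical form. Arbitrary subsystem operators and many-body operators have been studied numerically and in random matrix models \cite{subsys,shu}, and for Wigner matrices any fixed bounded observable is known to thermalize \cite{ces}. The theorem closest to our method is the semiclassical velocity averaging lemma of Golse and M\"oller \cite{gm}, by which momentum averages of a Wigner function gain regularity uniformly in $\hbar$. That corresponds to observables which nearly commute with all of the coordinates. Here the hamiltonian will be fixed, and the observable may act in an arbitrary, $\hbar$-dependent way on all of the coordinates but one.

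Let the configuration space be a compact, connected riemannian manifold $M$ without boundary, of dimension $N\ge2$. We take $H=-\frac12\hbar^2\nabla^2+V(q)$ with $V$ smooth. The classical hamiltonian is $h=\frac12p^2+V$, and its flow is $\varphi_t$. Fix a closed interval $W$ of noncritical values of $h$, and let $\Gamma$ be the region $h\in W$ of phase space, with volume $|\Gamma|$. Let $P$ project onto the $n$ eigenstates $|\alpha\rangle$ with $E_\alpha\in W$, and write $A_{\alpha\beta}=\langle\alpha|A|\beta\rangle$. We divide $W$ into bins of width at most $\delta$, and define the microcanonical average $\Phi_A(E)$ as the mean of $A_{\alpha\alpha}$ over the bin containing $E$. The failure of eigenstate thermalization is measured by
\begin{equation}
\sigma^2(A)=\frac1n\sum_{|E_\alpha-E_\beta|\le\hbar/\tau}
\bigl|A_{\alpha\beta}-\Phi_A(E_\alpha)\,\delta_{\alpha\beta}\bigr|^2 ,
\label{sigma}
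\end{equation}
where both energies lie in $W$ and $\tau\ge1$. This includes the nearly diagonal matrix elements, and does not depend on the basis chosen in degenerate levels. Its classical analog is
\begin{equation}
\sigma_{\rm cl}^2=\sup_{|a|\le1}\frac1{|\Gamma|}\int_\Gamma
\bigl|\bar a-\langle a\rangle_h\bigr|^2 ,
\end{equation}
where $\bar a$ is the infinite time average of the function $a$, and $\langle a\rangle_E$ is its microcanonical average on the surface $h=E$. If the flow is ergodic on almost every such surface, then $\sigma_{\rm cl}=0$. If one ergodic component fills all but a fraction $\eta$ of each, then $\sigma^2_{\rm cl}\le4\eta$.

Now choose one or more smooth real functions $f_1(q),\ldots,f_r(q)$, which we will call {\em spectators}. An operator $A$ is {\em admissible\/} if
\begin{equation}
\|A\|\le1 ,\qquad \|[f_i,A]\|\le\hbar\quad\hbox{for each }i .
\label{adm}
\end{equation}
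For example, if $M$ is a product and the spectators depend only on the second factor, then every operator of norm one on the first factor is admissible. By the {\em brackets\/} we will mean $h$, the $f_i$, and all their repeated Poisson brackets. A subset of phase space is {\em resolved\/} if any two of its points are distinguished by the value of some bracket, and if at each of its points the differentials of the brackets span all $2N$ directions.

Our main result is as follows. {\em If $\Gamma$ is resolved, apart from a set of measure zero, then}
\begin{equation}
\limsup\ \sup_{A\ {\rm admissible}}\sigma^2(A)\le\sigma_{\rm cl}^2
\label{main}
\end{equation}
{\em as $\hbar\to0$, $\delta\to0$, and $\tau\to\infty$, at any relative rates.} In particular, the left-hand side vanishes for an ergodic system. {\em If $V=0$, the sectional curvature of $M$ is negative, and all of $\Gamma$ is resolved, then there are constants $C,\kappa>0$ such that, for small $\hbar$ and every admissible $A$,}
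\begin{equation}
\sigma^2(A)\le C\left(\frac1{|\log\hbar|}+\frac1\tau+\delta^\kappa\right).
\label{rate}
\end{equation}
Equation (\ref{main}) contains the usual quantum ergodicity theorem for $W$: spectators which embed $M$ in a euclidean space resolve everything, and a bounded simple observable is admissible after rescaling. The logarithm in Eq.~(\ref{rate}) matches the bound of Zelditch and Schubert \cite{lograte} for simple observables.

We postpone the proofs, and first see what Eq.~(\ref{main}) says about thermal equilibrium in an ergodic system. Consider an initial state $\sum_\alpha C_\alpha|\alpha\rangle$ whose energies lie in $I=[E-\Delta,E+\Delta]\subset W$, with the basis chosen so that at most one $C_\alpha$ is nonzero in each level. We suppose that $R=n\sum_\alpha|C_\alpha|^4$ stays bounded as $\hbar\to0$. The infinite time average of the expectation value of $A$ is $\overline A=\sum_\alpha|C_\alpha|^2A_{\alpha\alpha}$, so the Schwarz inequality gives
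\begin{equation}
\Bigl|\,\overline A-\sum_\alpha|C_\alpha|^2\,\Phi_A(E_\alpha)\Bigr|\le R^{1/2}\sigma(A).
\label{schwarz}
\end{equation}
By Eq.~(\ref{main}), the right-hand side is as small as we like for small $\hbar$ and sufficiently narrow, $\hbar$-independent bins.

We must also check that $\Phi_A$ varies little from bin to bin. Conjugation by $\exp(i\sum_i s_if_i/\hbar)$ changes an admissible $A$ by at most $\sum_i|s_i|$, and acts classically by shifting $p$ by $\sum_is_i\nabla f_i$. Average over $s$ with a smooth weight supported in $\sum_i|s_i|\le s_0$. The microcanonical density matrix of a fixed bin can be approximated in trace norm by simple operators, whose trace norms tend to classical $L^1$ norms. As $\hbar\to0$, therefore, two values of $\Phi_A$ differ by at most $2s_0$ plus the $L^1$ distance between two classical microcanonical distributions, each smeared by these shifts. Now the $\nabla f_i$ cannot vanish together on an accessible set of positive measure, since they would vanish to infinite order at its density points, and the brackets would not span there. So the shifts change $h$ to first order at almost every point of an energy surface. By the implicit function theorem, the smeared distribution of one surface then has a density that is $L^1$-continuous in the energy. Taking $s_0\to0$ last, we obtain
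\begin{equation}
\lim_{\Delta\to0}\ \limsup_{\hbar\to0}\ \sup_{A\ {\rm admissible}}
\bigl|\,\overline A-{\rm Tr}\,\rho_IA\bigr|=0 ,
\label{therm}
\end{equation}
where $\rho_I$ is the microcanonical density matrix of $I$. In the product case, the time-averaged reduced density matrix is thus microcanonical {\em in trace norm}, even if only one degree of freedom has been traced out. If the nonzero energy differences are nondegenerate, the mean square fluctuation in time about $\overline A$ is at most $R/n$ \cite{equil}, so each expectation value is close to thermal at almost all times.

How restrictive is the requirement that $\Gamma$ be resolved? {\em For $V=0$, a single spectator $f$ resolves all of $\Gamma$ for an open and dense set of $f\in C^\infty(M)$.} Thus Eq.~(\ref{rate}) applies on every compact negatively curved manifold. Note first that, by compactness, a compact set is resolved if and only if finitely many brackets embed a neighborhood of it in a euclidean space. This is an open condition. For density we adapt the embedding argument of Takens and Aeyels \cite{takens}. The time derivatives $f,\dot f,\ldots,f^{(\ell)}$ along the flow are brackets; take $\ell=8N+1$. They can fail to separate two points with nonzero momenta, or they can fail to detect a nonzero tangent vector at such a point. Each kind of failure is labeled by $4N$ parameters, and we claim that each failure imposes more than $4N$ independent linear conditions on $f$.

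For two points with different positions this is clear, since the Taylor coefficients of $f$ at the two positions are independent. For two points with the same position, choose a linear function $x$ of the normal coordinates with $\dot x=1$ on one geodesic and $\dot x\ne1$ on the other. For odd $k\le\ell$, adding $x^k$ to $f$ changes the difference of the $k$th derivatives and no other, which gives $4N+1$ conditions. A tangent vector corresponds to a Jacobi field $Y(t)$, and it goes undetected if the derivatives of $\nabla f\cdot Y$ through order $\ell$ vanish at $t=0$. Use coordinates in which the geodesic is $(t,0,\ldots,0)$. Some component $Y_j$ vanishes at most to first order, and adding $x_1^kx_j$ to $f$ adds a nonzero multiple of $t^kY_j$ to $\nabla f\cdot Y$. Taking $k<\ell$ gives $\ell$ conditions. Finally, perturb $f$ within a finite-dimensional space of functions that realizes all Taylor coefficients through order $\ell+1$ at any two points, such as polynomials of high degree in an embedding of $M$. The perturbations that fail are covered by countably many smooth images of manifolds of lower dimension, and so have measure zero.

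Our second example is a gas of $\mathcal N\ge2$ identical particles in a periodic box of side $2\pi$, with
\begin{equation}
V=\sum_jV_1({\bf x}_j)+\sum_{j<k}V_2({\bf x}_j-{\bf x}_k).
\end{equation}
We assume that $V_2$ is even and analytic, and that none of its Fourier coefficients with ${\bf k}\ne0$ vanishes; a periodized gaussian will do. The spectators are the sines and cosines of the components of ${\bf x}_1$. Smooth functions of finitely many brackets are closed under the Poisson bracket, and resolve the same sets as the brackets do. They include all smooth functions of ${\bf x}_1$, hence ${\bf p}_1$, and hence all derivatives of $h$ with respect to ${\bf x}_1$. They therefore include the Taylor coefficients at ${\bf y}={\bf x}_1$ of $\sum_{j\ge2}\nabla V_2({\bf y}-{\bf x}_j)$. By analyticity these determine $\sum_{j\ge2}e^{-i{\bf k}\cdot{\bf x}_j}$ for every ${\bf k}$, and so they determine the other positions up to a permutation. Likewise, a displacement that changes none of these functions to first order has $d{\bf x}_1=0$ and $\sum_{j\ge2}({\bf k}\cdot d{\bf x}_j)\,e^{-i{\bf k}\cdot{\bf x}_j}=0$ for all ${\bf k}$, so it vanishes if the positions are distinct. With each such function $g(q)$ we also have $\{h,g\}=p\cdot\nabla g$, and these fix the momenta and their displacements. Phase space is thus resolved over the region $\Omega$ in which the first coordinates of ${\bf x}_2,\ldots,{\bf x}_{\mathcal N}$ are in increasing order.

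Quantum statistics takes care of the permutations. Let $\Theta$ be the indicator function of $\Omega$. The proof below shows that Eq.~(\ref{main}) holds for operators of the form $\Theta A\Theta$ when only the part of $\Gamma$ over $\Omega$ is resolved. Let $\Sigma$ symmetrize or antisymmetrize particles $2,\ldots,\mathcal N$, and let $A=\Sigma A\Sigma$ be any operator of norm one on these particles. Then $\Theta A\Theta$ is admissible. Since $\Sigma\Theta\Sigma=\Sigma/(\mathcal N-1)!$, its matrix elements between Bose or Fermi states are a fixed multiple of those of $A$. These states make up a fraction of all states that tends to $1/\mathcal N!$, and using their own bin averages can only lower their variance. Hence, {\em if the classical gas is ergodic, $\sigma(A)\to0$ for bosons and for fermions, uniformly over all such $(\mathcal N-1)$-body observables.}

Three examples show the limits of what can be true. With no spectator, $A=\sum_\alpha(-1)^\alpha|\alpha\rangle\langle\alpha|$ is admissible, and has $\sigma\to1$ for fixed bins. If a nontrivial isometry of order two preserves $V$ and the spectators, so that the brackets do not separate points, the corresponding parity operator does the same. Lastly, the mean square cannot be replaced by a maximum. Given one spectator $f$ and any $n'$ eigenstates, cut each eigenstate into pieces by dividing the range of $f$ into intervals of length $\hbar$, and let $A$ project onto the span of the pieces. Then $A$ commutes with a step function within $\hbar/2$ of $f$, so it is admissible. It has $A_{\alpha\alpha}=1$ on the chosen states, but its rank is $O(n'/\hbar)$, so $\Phi_A\to0$ for fixed bins if $n'=o(\hbar n)$.

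We now turn to the proofs. Positive constants independent of $\hbar$ and $A$ will be called $C$ and $c$, and all error terms will be uniform in $A$. We use the inner product $(B,B')=(2\pi\hbar)^N{\rm Tr}\,B^\dagger B'$ and its norm $\|B\|_2$. Let $\hat a$ be the quantization of a smooth, compactly supported function $a$ on phase space. The standard rules are \cite{zworski}
\begin{equation}
\hat a\hat b=\widehat{ab}+O(\hbar),\qquad
\frac i\hbar[\hat a,\hat b]=\widehat{\{a,b\}}+O(\hbar),\qquad
\theta(H)=\widehat{\theta(h)}+O(\hbar),
\label{calc}
\end{equation}
where $\theta$ is smooth and compactly supported, and one of $a,b$ may also be $h$ or a smooth function of $q$. We have $\|\hat a\|\to\sup|a|$ and $(2\pi\hbar)^N{\rm Tr}\,|\hat a|\to\int|a|$, and the errors in Eq.~(\ref{calc}) are $O(\hbar)$ in both of these norms. We also need Egorov's theorem for the Heisenberg operator $\hat a(t)$, and the local Weyl law \cite{zworski,br}:
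\begin{equation}
\hat a(t)=\widehat{a\circ\varphi_t}+O(\hbar e^{C|t|}),\qquad
(P\hat aP,P\hat bP)=\int_\Gamma a^*b+O(\hbar^c).
\label{egorov}
\end{equation}
(The second form follows from Eq.~(\ref{calc}) on smoothing the edges of $W$ over a width equal to a small power of $\hbar$.) In particular, $(2\pi\hbar)^Nn\to|\Gamma|$. For supports in a fixed compact set, the errors in Eqs.~(\ref{calc}) and (\ref{egorov}) are controlled by finitely many derivatives.

The new ingredient makes no use of chaos. It says that a slowly evolving operator $Q$ sees only a coarse-grained version of $A$. {\em Let $K\subset\Gamma$ be compact and resolved. There is a $\gamma>0$ such that, for each admissible $A$ and each $\lambda\ge1$, there is a smooth function $a_\lambda$ with}
\begin{equation}
|(Q,A-\hat a_\lambda)|\le
\Bigl(3|\Gamma\setminus K|^{1/2}+C\lambda^{-\gamma}+C\hbar^c\lambda^C\Bigr)
\Bigl(\|Q\|_2+\hbar^{-1}\|[H,Q]\|_2\Bigr)
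\label{key}
\end{equation}
{\em for all $Q=PQP$ and all small $\hbar$. The $a_\lambda$ are supported in a fixed compact set, their $k$th derivatives are $O(\lambda^{k+N})$, and $|a_\lambda|\le1+C/\lambda+o(1)$ as $\hbar\to0$ at fixed $\lambda$.} The constants depend on $K$ but not on $\lambda$.

Let us accept this for the moment, and derive Eq.~(\ref{main}). Let $Q$ have the matrix elements that are squared in Eq.~(\ref{sigma}), and no others. Then $\|Q\|_2^2=(2\pi\hbar)^Nn\,\sigma^2(A)$ and $\|[H,Q]\|_2\le(\hbar/\tau)\|Q\|_2$. Also, $Q$ is orthogonal to every function of $H$ that is constant on the bins, and so $\|Q\|_2^2=(Q,A)$. We use Eq.~(\ref{key}) to replace $A$ here by $\hat a$, with $a=a_\lambda$. Since $\|Q(t)-Q\|_2\le|t|\,\|Q\|_2/\tau$, Egorov's theorem lets us replace $a$ by its classical average $a^T$ over a fixed time $T$. We may also subtract $\langle a\rangle_H$, which is within $O(\delta)$ of a function constant on the bins. The Schwarz inequality and the Weyl law then give, at fixed $K$, $\lambda$, and $T$,
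\begin{equation}
\|Q\|_2\le6|\Gamma\setminus K|^{1/2}+C\lambda^{-\gamma}
+\Bigl(\int_\Gamma\bigl|a^T-\langle a\rangle_h\bigr|^2\Bigr)^{1/2}+o(1).
\end{equation}
At fixed $\lambda$ the functions $a$ lie in a compact subset of $L^2(\Gamma)$, so by the mean ergodic theorem $a^T\to\bar a$ uniformly in $A$. In the limit the third term is therefore at most $(1+C/\lambda)|\Gamma|^{1/2}\sigma_{\rm cl}$. Letting $\lambda\to\infty$, and then $|\Gamma\setminus K|\to0$, proves Eq.~(\ref{main}).

For Eq.~(\ref{rate}) we take $K=\Gamma$. On operators $B=PBP$, let $\mathcal G$ multiply $B_{\alpha\beta}$ by $e^{-\omega^2/2}$, where $\omega=(E_\alpha-E_\beta)/\hbar$, and let $\Pi$ be the orthogonal projection $B\mapsto B-\Phi_B(H)P$. These commute with each other and with time evolution. Define
\begin{eqnarray}
D_A(t)&=&{\rm Re}\,\bigl(\mathcal G\Pi PAP,\ \mathcal G\Pi PA(t)P\bigr)\nonumber\\
&=&(2\pi\hbar)^N\sum_{\alpha\beta}e^{-\omega^2}\cos(\omega t)\,
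\bigl|A_{\alpha\beta}-\Phi_A(E_\alpha)\delta_{\alpha\beta}\bigr|^2 .
\label{corr}
\end{eqnarray}
Write $a_\lambda=b+\langle a_\lambda\rangle_h$ near $\Gamma$, with $b$ smooth and compactly supported. Using Eq.~(\ref{key}) for $Q=\mathcal GB$ with $B$ arbitrary, together with $\|\Pi P\langle a_\lambda\rangle_H\|_2\le C\delta\lambda^C$, we find
\begin{equation}
\|\mathcal G\Pi P(A-\hat b)P\|_2\le C\lambda^{-\gamma}+C(\hbar^c+\delta)\lambda^C .
\end{equation}
So $|D_A-D_{\hat b}|$ obeys a bound of the same form. Omitting $\Pi$ from $D_{\hat b}$ only increases it, by $\|\Phi_{\hat b}(H)P\|_2^2$, and leaves a gaussian average of ${\rm Re}\,(P\hat bP,P\hat b(t')P)$ over $t'$ around $t$. This is given by Eq.~(\ref{egorov}) in terms of $\int_\Gamma b^*\,(b\circ\varphi_{t'})$. By Liverani's theorem \cite{liverani}, the correlation of two $C^1$ functions of mean zero under a geodesic flow in negative curvature is at most $Ce^{-c|t'|}$ times the product of their $C^1$ norms. Thus
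\begin{equation}
D_A(t)\le C\lambda^{-\gamma}+C\lambda^C\bigl(\delta+e^{-c|t|}+\hbar^ce^{C|t|}\bigr).
\end{equation}
The left-hand side is bounded and does not involve $\lambda$, so we can optimize $\lambda$ separately at each $t$. This gives $D_A(t)\le C(\delta+e^{-c|t|}+\hbar^ce^{C|t|})^\kappa$ for some $\kappa>0$. Now average over $|t|\le T$ with weight $(1-|t|/T)/T$, where $T$ is the smaller of $\tau$ and a small multiple of $|\log\hbar|$. The result is at most $C(\delta^\kappa+1/T)$. In Eq.~(\ref{corr}), the average of $\cos\omega t$ is nonnegative, and exceeds $\frac12$ for $|\omega|\le1/\tau$. This proves Eq.~(\ref{rate}).

It remains to prove Eq.~(\ref{key}). The idea that repeated commutators yield a fractional gain in smoothness is H\"ormander's \cite{horm}, and related classical results are velocity averaging \cite{glps} and the smoothing of averages along curves \cite{cnsw}. We need a gain that is uniform in $\hbar$ on all scales. This includes operators that connect distant points of phase space, which is why the brackets must separate points as well as span.

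First we reduce the problem to flat space. Let $0\le\chi\le1$ be smooth, equal to one near $K$, and supported in a compact resolved set. Write $\chi^2=\sum_\mu\phi_\mu^2$, a finite sum of smooth functions $\phi_\mu\ge0$ whose supports in $q$ are so small that any two lie in a common coordinate patch, not necessarily connected. We can take each $\hat\phi_\mu$ to be hermitian, with its kernel confined to a small neighborhood of that support. Let $Z=\sum_\mu\hat\phi_\mu^2$. Since $A-ZAZ=(1-Z)A+ZA(1-Z)$, the Weyl law gives
\begin{equation}
\|P(A-ZAZ)P\|_2\le3\|(1-Z)P\|_2\le3|\Gamma\setminus K|^{1/2}+C\hbar^c .
\label{cut}
\end{equation}
If $A=\Theta A\Theta$, we get $3\|\Theta(1-Z)P\|_2$ instead. Bounding $\Theta$ above by smooth functions shows that only the part of $\Gamma\setminus K$ over $\Omega$ then counts as $\hbar\to0$, as was claimed for the gas. Next,
\begin{equation}
(Q,ZAZ)=\sum_{\mu\nu}\bigl(\hat\phi_\mu Q\hat\phi_\nu,\ \hat\phi_\mu A\hat\phi_\nu\bigr).
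\label{patch}
\end{equation}
Fix $\mu$ and $\nu$, and let $K'$ be the union of the two supports. Absorbing the volume element into the wave functions, we regard $\hat\phi_\mu A\hat\phi_\nu$ and $\hat\phi_\mu Q\hat\phi_\nu$ as operators on $L^2(\mathbb R^N)$. From now on $a(z)$ and $b(z)$ denote their respective Weyl symbols, where $z=(q,p)$. Our inner product becomes that of $L^2(\mathbb R^{2N})$. We cut off $h$ and the $f_i$ outside a neighborhood of $K'$, which does not affect their brackets near $K'$.

For real $g$, let $X_gw$ be the Weyl symbol of $[\hat g,\hat w]/\hbar$, with Weyl ordering throughout. If $g$ is smooth and compactly supported, $X_g$ is a bounded hermitian operator on $L^2$ at each $\hbar$. If $g$ is a coordinate $z_l$, then $X_g$ is $\pm i$ times the derivative in the conjugate direction. Normalize $Q$ so that the last factor in Eq.~(\ref{key}) is one. By Eqs.~(\ref{adm}) and (\ref{calc}), and because $\|\hat\phi_\mu\|_2\le C$,
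\begin{equation}
\|a\|_2,\ \ \|X_{f_i}a\|_2,\ \ \|b\|_2,\ \ \|X_hb\|_2\ \le\ C .
\label{hyp}
\end{equation}
By the Jacobi identity, every bracket is a linear combination of nested ones. So we can choose a list $g=(g_1,\ldots,g_m)$ of brackets that embeds a neighborhood of $K'$, in which each $g_k$ is either $e$ or $\{e,g_{k-1}\}$, where $e$ stands for $h$ or one of the $f_i$. Because $g$ is an embedding, we can write
\begin{equation}
z_l=G_l(g)+\rho_l ,\qquad \|X_{\rho_l}b\|_2\le C ,
\label{coord}
\end{equation}
with $G_l$ smooth and compactly supported, and $\rho_l=0$ near $K'$. The bound holds because $\hat\rho_l\hat\phi_\mu$ and $\hat\phi_\nu\hat\rho_l$ are $O(\hbar)$.

We need the following properties of the $X$'s. For smooth, compactly supported $F$, $F'$, and $\zeta$,
\begin{gather}
\|X_Fw\|_2\le C\|\nabla w\|_2,\qquad \|[X_F,\zeta(-i\nabla/\lambda)]\|\le C,\label{x1}\\
i[X_F,X_{F'}]=X_{\{F,F'\}}+O(1),\qquad [\partial_l,X_F]=X_{\partial_lF},\label{x2}\\
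\|X_{G_l(g)}w\|_2\le C\|w\|_2+C\sum_k\|X_{g_k}w\|_2 .\label{x3}
\end{gather}
In Fourier space, the kernel of $X_F$ is a constant times $\tilde F(\xi-\xi')\,\hbar^{-1}\sin(\hbar\,\xi\wedge\xi'/2)$, where $\wedge$ is the symplectic product. Its modulus is at most $C|\tilde F(\xi-\xi')|\,|\xi-\xi'|\min(|\xi|,|\xi'|)$. The commutator with $\zeta$ has the extra factor $\zeta(\xi'/\lambda)-\zeta(\xi/\lambda)$, which is $O(|\xi-\xi'|/\lambda)$ and vanishes unless $\min(|\xi|,|\xi'|)\le C\lambda$. Young's inequality now gives Eq.~(\ref{x1}). Equation (\ref{x2}) follows from the Jacobi identity and Eq.~(\ref{calc}). For Eq.~(\ref{x3}), write $G_l$ as a Fourier integral. Differentiating $e^{-its\cdot\hat g}\,\widehat{e^{its\cdot g}}$ in $t$ and using the product rule shows that $\widehat{e^{is\cdot g}}=e^{is\cdot\hat g}+O(\hbar(1+|s|)^C)$. Since $\|[e^{is\cdot\hat g},\hat w]\|_2\le\|[s\cdot\hat g,\hat w]\|_2$, integration over $s$ completes the argument.

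Let $S_\lambda$ be convolution with $\lambda^{2N}\psi(\lambda z)$, where $\psi$ is a probability density whose Fourier transform is smooth and compactly supported. Our goal is
\begin{equation}
|(b,(S_{2\lambda}-S_\lambda)a)|\le C\lambda^{-\gamma},
\label{goal}
\end{equation}
and we may assume that $\lambda$ is large. The left-hand side is $|(u,v)|$, where $u=(S_{2\lambda}-S_\lambda)a$, $v=\zeta(-i\nabla/\lambda)b$, and $\zeta=1$ on a large enough ball. Let $\|w\|_\lambda=\|w\|_2+\|\nabla w\|_2/\lambda$. By Eqs.~(\ref{hyp})--(\ref{x1}),
\begin{equation}
\|u\|_\lambda,\ \ \|X_{f_i}u\|_2,\ \ \|v\|_\lambda,\ \ \|X_hv\|_2,\ \ \|X_{\rho_l}v\|_2\ \le\ C .
\label{uv}
\end{equation}
Also, the Fourier multiplier of $S_{2\lambda}-S_\lambda$ is $O(|\xi|/\lambda)$, so
\begin{equation}
|(u,w)|\le C\|\nabla w\|_2/\lambda
\label{osc}
\end{equation}
for any $w$. We will smooth $v$ along one $g_k$ after another, changing $(u,v)$ very little, until Eq.~(\ref{osc}) becomes useful.

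Write $X_k=X_{g_k}$ and $U_k(s)=e^{isX_k}$, and define
\begin{equation}
J_k=\bigl(1-iL_kX_k/\lambda\bigr)^{-1}=\int_0^\infty dt\,e^{-t}\,U_k(tL_k/\lambda),
\qquad L_1=\lambda^{1/3},\quad L_k=L_{k-1}^{1/12}.
\end{equation}
We set $L_m=\lambda^\gamma$, so that $\gamma=12^{1-m}/3$. If $X$ is a derivative $\partial_l$, or $X_{\rho_l}$, or $X_F$ for a bracket $F$, then Eqs.~(\ref{x1}) and (\ref{x2}) give $\|[X,X_k]w\|_2\le C\lambda\|w\|_\lambda$. By Gronwall's inequality, $\|U_k(s)w\|_\lambda\le e^{C|s|}\|w\|_\lambda$. Hence $J_k$, which is a contraction on $L^2$, is also bounded in the norm $\|\cdot\|_\lambda$. From the identity $[B,J_k]=i(L_k/\lambda)J_k[B,X_k]J_k$, used first with $B=X$ and then with $B=J_j$, we get
\begin{equation}
\|[X,J_k]w\|_2\le CL_k\|w\|_\lambda,\qquad
\|[J_j,J_k]w\|_2\le C\lambda^{-1/3}\|w\|_\lambda .
\label{comm}
\end{equation}
The same bounds hold for the adjoints of the $J$'s.

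The central step is to show that, if $g_k=\{e,g_{k-1}\}$, then
\begin{equation}
\|J_{k-1}X_kw\|_2=\|J^\dagger_{k-1}X_kw\|_2\le
C\lambda L_{k-1}^{-1/4}\bigl(\|w\|_\lambda+\|X_ew\|_2\bigr).
\label{step}
\end{equation}
Normalize the last factor to one, and put $U=U_{k-1}$ and $y=X_kw/\lambda$, so that $\|y\|_2\le C$. For $|s|\le1$,
\begin{eqnarray}
[X_e,U(s)]w&=&\int_0^sdt\,U(s-t)\,i[X_e,X_{k-1}]\,U(t)w\nonumber\\
&=&s\lambda\,U(s)y+O(|s|+s^2\lambda).
\label{duh}
\end{eqnarray}
In the second line we used Eq.~(\ref{x2}), and also $\|[X_k,U(t)]w\|_2\le C|t|\lambda$, which follows from the first line with $X_k$ in place of $X_e$. Now take the inner product of Eq.~(\ref{duh}) with $y$. The left-hand side gives
\begin{equation}
\lambda^{-1}\bigl(X_ew,X_kU(s)w\bigr)+\lambda^{-1}\bigl([X_e,X_k]w,U(s)w\bigr)-\bigl(y,U(s)X_ew\bigr),
\end{equation}
and each of these terms is $O(1)$. Therefore $|(y,U(s)y)|\le C/(|s|\lambda)+C|s|$. Since this inner product is also bounded, it is at most $C(|s|\lambda)^{-1/2}+C|s|$ for every $s$. With $L=L_{k-1}\le\lambda^{1/3}$, we then have
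\begin{equation}
\|J_{k-1}y\|_2^2=\frac12\int_{-\infty}^{\infty}dt\,e^{-|t|}\,\bigl(y,U(tL/\lambda)y\bigr)\le CL^{-1/2},
\end{equation}
which is Eq.~(\ref{step}).

Now consider the identity
\begin{equation}
(u,v)=(u,J_1\cdots J_mv)+\sum_{k=1}^m\bigl(u,J_1\cdots J_{k-1}(1-J_k)v\bigr),
\label{tele}
\end{equation}
and note that $1-J_k=-i(L_k/\lambda)X_kJ_k$. If $g_k=h$, then $\|(1-J_k)v\|_2\le CL_k/\lambda$ by Eq.~(\ref{uv}). If $g_k=\{h,g_{k-1}\}$, we apply Eq.~(\ref{step}) to $w=J_kv$, for which $\|X_hw\|_2\le CL_k$ by Eq.~(\ref{comm}). This gives
\begin{equation}
\|J_{k-1}(1-J_k)v\|_2\le CL_k^2L_{k-1}^{-1/4}=C/L_k .
\end{equation}
If $g_k$ is $f_i$ or $\{f_i,g_{k-1}\}$, we first reverse the order of the operators in the $k$th term, at a cost of $O(\lambda^{-1/3})$ by Eq.~(\ref{comm}). The same two estimates then apply to $(1-J_k^\dagger)u$ and $J^\dagger_{k-1}(1-J_k^\dagger)u$, because $\|X_{f_i}u\|_2\le C$. So the sum in Eq.~(\ref{tele}) is $O(\lambda^{-\gamma})$.

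For the remaining term, let $w=J_1\cdots J_mv$. To estimate $X_kw$, commute $X_k$ to the right until it meets $J_k$. This costs $O(L_1)$, and $\|X_kJ_k\|\le\lambda/L_k$, so $\|X_kw\|_2\le C\lambda^{1-\gamma}$. Commuting $X_{\rho_l}$ all the way to $v$ gives $\|X_{\rho_l}w\|_2\le CL_1$. By Eqs.~(\ref{coord}) and (\ref{x3}), $\|\nabla w\|_2\le C\lambda^{1-\gamma}$. Then Eq.~(\ref{osc}) gives $|(u,w)|\le C\lambda^{-\gamma}$, and Eq.~(\ref{goal}) is proved.

Summing Eq.~(\ref{goal}) over $\lambda,2\lambda,4\lambda,\ldots$ shows that we can replace $a$ by $S_\lambda a$ in each term of Eq.~(\ref{patch}), with error $O(\lambda^{-\gamma})$. The $k$th derivatives of $S_\lambda a$ are $O(\lambda^{k+N})$, by the Schwarz inequality. Restoring the labels, we define
\begin{equation}
a_\lambda=\sum_{\mu\nu}\phi_\mu\phi_\nu\,S_\lambda a_{\mu\nu},
\end{equation}
and Eq.~(\ref{key}) follows from Eqs.~(\ref{calc}), (\ref{cut}), and (\ref{patch}). Finally, $S_\lambda a_{\mu\nu}(z)=(\hat\phi_\mu\hat\psi_z\hat\phi_\nu,A)$, where $\psi_z$ is the convolution kernel centered at $z$. Since $\|A\|\le1$, this is bounded by a trace norm, which tends to $\int\phi_\mu\phi_\nu\psi_z=\phi_\mu(z)\phi_\nu(z)+O(1/\lambda)$. Hence $|a_\lambda|\le\chi^4+C/\lambda+o(1)$, uniformly in $z$ by equicontinuity. This completes the proof.

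In summary, when the brackets of the spectators with the hamiltonian resolve phase space, an observable that leaves the spectators alone can fail to thermalize only through its coarse-grained, classical part. Classical ergodicity removes that part as well. For geodesic motion in negative curvature with a generic spectator, no unproved hypothesis remains. For the gas, ergodicity is an assumption, as it is in Ref.~\cite{sred}. Our bounds are mean square bounds at fixed $N$. We have seen that exceptional eigenstates are unavoidable for so large a class of observables, but we have not decided whether they occur for simple ones. It would be interesting to know whether Eq.~(\ref{key}) has a version that is uniform in $N$ for local observables, since this would carry the reduction to classical observables into the thermodynamic limit.

\end{document}
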